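\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\def\bR{\mathbb{R}}
\def\del{\partial}
\def\eps{\epsilon}
\def\cV{\mathcal{V}}

\title{A Pressure-Free Proof of Onsager's Energy Conservation\\ in Bounded Domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This note gives a short proof of the theorem of Bardos and Titi: in a bounded $C^2$ domain $\Omega\subset\bR^n$ with impermeable boundary, weak solutions of the incompressible Euler equations that lie in $L^3((0,T);C^{0,\alpha}(\overline\Omega))$, $\alpha>\frac13$, conserve energy. The velocity is mollified at scale $\eps$ and then projected, in $L^2$, onto the divergence-free tangent fields of the region at distance more than $\eps$ from the wall. This eliminates the pressure, so that neither a hypothesis on it nor any elliptic regularity theory is needed.
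\end{abstract}

\tableofcontents

\section{Introduction and preliminary results}

We give an elementary proof of the following result.

\begin{theorem}[Bardos and Titi \cite{BT18}]\label{main}
Let $\Omega\subset\bR^n$ be a bounded domain of class $C^2$, with outer unit normal $\vec n$. Suppose that $u\in L^\infty((0,T);L^2(\Omega))$ and a distribution $p$ satisfy
\begin{equation}\label{euler}
\del_t u+\nabla\cdot(u\otimes u)+\nabla p=0\,,\qquad \nabla\cdot u=0
\qquad\hbox{in }\ \mathcal D'(\Omega\times(0,T))\,,
\end{equation}
and that $u\cdot\vec n=0$ on $\del\Omega\times(0,T)$. If $u\in L^3((0,T);C^{0,\alpha}(\overline\Omega))$ for some $\alpha>\frac13$, then
\begin{equation}\label{conservation}
\|u(t_2)\|_{L^2(\Omega)}=\|u(t_1)\|_{L^2(\Omega)}\qquad\hbox{for all }\ t_1,t_2\in(0,T)\,.
\end{equation}
\end{theorem}

As usual, the value of $u$ at a given time is that of its weakly continuous representative (see Proposition \ref{weak}). Lowering $\alpha$ if necessary, we assume that $\alpha<1$.

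The exponent $\frac13$ was predicted by Onsager \cite{On}. Without boundary, conservation above this exponent is due to Constantin, E and Titi \cite{CET}, following Eyink \cite{Ey}, and its failure below it is due to Isett \cite{Is}. In \cite{BT18} the velocity is cut off near the wall. The test field is then no longer divergence free, and the resulting pressure term is controlled by the bound $\|p\|_{C^{0,\alpha}}\le C\|u\|^2_{C^{0,\alpha}}$. This bound does not follow directly from standard Schauder theory, and separate papers have been devoted to it: see \cite{BT22} for planar domains, \cite{DLS1} for simply connected $C^{2,\delta}$ domains, \cite{BBT} for $C^4$ domains in $\bR^3$, and \cite{DLS2} for a refinement. The energy argument itself has been streamlined and extended in \cite{BTW,DI,DN,NN}, the shortest version known to us being that of Nguyen and Nguyen \cite{NN}. All of these works assume bounds on the pressure near the wall, so they yield Theorem \ref{main} only in combination with a pressure estimate. Robinson, Rodrigo and Skipper \cite{RRS} avoided the pressure in $\mathbb T^2\times\bR_+$ by a reflection, and asked whether it can be avoided in a general bounded domain.

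We show that, in the setting of Theorem \ref{main}, it can. As in \cite{NN}, we work with the mollified equation in an inner parallel domain, and we use the commutator estimate of \cite{CET}. However, we follow the energy of the \emph{Leray projection in that domain} of the mollified velocity, rather than the energy of the mollified velocity itself. The only new estimate needed is that this projection changes the field very little. This is Lemma \ref{key}, which comes from two applications of the divergence theorem.

\medskip

We first recall the $L^2$ Helmholtz decomposition. For a bounded Lipschitz open set $D$, let $\cV(D)$ be the space of smooth divergence-free fields with compact support in $D$, and let $H(D)$ be its closure in $L^2(D)$. Then \cite[Chapter I, Theorem 1.4]{Te}
\begin{equation}\label{helmholtz}
\begin{aligned}
H(D)&=\{w\in L^2(D):\ \nabla\cdot w=0\ \hbox{in }D,\quad w\cdot\vec n=0\ \hbox{on }\del D\}\,,\\
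H(D)^\perp&=\{\nabla q:\ q\in H^1(D)\}\,.
\end{aligned}
\end{equation}
The equations will be used only through the following standard consequence.

\begin{proposition}\label{weak}
After modification on a null set of times, $u$ is weakly continuous from $(0,T)$ into $H(\Omega)$, and for all $\psi\in\cV(\Omega)$ and all $t_1,t_2\in(0,T)$,
\begin{equation}\label{weakform}
\int_\Omega\big(u(t_2)-u(t_1)\big)\cdot\psi\,dx=\int_{t_1}^{t_2}\!\!\int_\Omega u\otimes u:\nabla\psi\,dx\,dt\,.
\end{equation}
\end{proposition}

\begin{proof}
By (\ref{helmholtz}), $u\in L^\infty((0,T);H(\Omega))$. Test (\ref{euler}) with $\chi(t)\psi(x)$, where $\chi\in\mathcal D(0,T)$. The pressure drops out, and (\ref{weakform}) follows whenever $t_1$ and $t_2$ are Lebesgue points of $t\mapsto u(t)\in H(\Omega)$. On this set of full measure, $u$ is bounded in $H(\Omega)$ and each function $t\mapsto\int_\Omega u(t)\cdot\psi\,dx$ is Lipschitz. Since $\cV(\Omega)$ is dense in $H(\Omega)$, $u$ extends from this set to a weakly continuous function, for which (\ref{weakform}) persists.
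\end{proof}

Next, let $d$ be the signed distance to $\del\Omega$, positive in $\Omega$, and put
\[
X(\sigma,s)=\sigma-s\,\vec n(\sigma)\quad(\sigma\in\del\Omega,\ s\in\bR)\,,\qquad D_\eps=\{x:\ d(x)>\eps\}\,.
\]
Because $\del\Omega$ is compact and $C^2$, there is $h_0\in(0,1)$ such that (see, e.g., \cite[Section 14.6]{GT}):
\begin{enumerate}
\item $X$ is a $C^1$ diffeomorphism of $\del\Omega\times[-h_0,h_0]$ onto $\{|d|\le h_0\}$, with inverse $x\mapsto(\sigma(x),d(x))$, where $\sigma(x)$ is the point of $\del\Omega$ nearest to $x$;
\item $d$ is $C^2$ on $\{|d|\le h_0\}$, and $\nabla d(x)=-\vec n(\sigma(x))$.
\end{enumerate}
Thus, for $0<\eps<h_0$, the open set $D_\eps$ is $C^2$, with outer normal $\vec n(\sigma(x))$, again denoted by $\vec n$. The derivatives of $X$ and of its inverse are bounded. Hence, in the coordinates $(\sigma,s)$, the volume element is comparable to $dS(\sigma)\,ds$, and the surface element of $\del D_\eps$ is comparable to $dS(\sigma)$, uniformly in $\eps$. We write $P_\eps$ for restriction to $D_\eps$ followed by the orthogonal projection of $L^2(D_\eps)$ onto $H(D_\eps)$.

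Finally, fix a smooth even function $\phi\ge0$ of integral one, supported in the open unit ball. Functions on $\Omega$ are extended by zero, and $f^\eps=f\star\phi_\eps$ with $\phi_\eps(x)=\eps^{-n}\phi(x/\eps)$. From now on $\eps>0$ is so small that $\eps+\eps^{1-\alpha}<h_0$, and $C$ denotes constants depending only on $\Omega$, $\alpha$ and $\phi$. If $x\in\overline{D_\eps}$, then $B(x,\eps)\subset\Omega$, and so for $f\in C^{0,\alpha}(\overline\Omega)$,
\begin{equation}\label{gradient}
|\nabla f^\eps(x)|=\Big|\int\nabla\phi_\eps(y)\big(f(x-y)-f(x)\big)\,dy\Big|\le C\eps^{\alpha-1}\|f\|_{C^{0,\alpha}}\,.
\end{equation}

\begin{lemma}\label{key}
Let $w\in H(\Omega)\cap C^{0,\alpha}(\overline\Omega)$ and $M=\|w\|_{C^{0,\alpha}}$. Then
\begin{subequations}
\begin{align}
|w^\eps\cdot\vec n|&\le CM\eps^\alpha\quad\hbox{on }\ \del D_\eps\,,\label{normal}\\
\|w^\eps-P_\eps w^\eps\|_{L^2(D_\eps)}&\le CM\eps^{\frac{1+\alpha}2}\,.\label{projection}
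\end{align}
\end{subequations}
\end{lemma}

\begin{proof}
For $x\in\del D_\eps$, the vector $w^\eps(x)$ is an average of values of $w$ at points of $\Omega$ within $2\eps$ of $\sigma(x)$. Since $w(\sigma(x))\cdot\vec n(\sigma(x))=0$, this gives (\ref{normal}).

By (\ref{helmholtz}), $w^\eps-P_\eps w^\eps=\nabla\pi$ for some $\pi\in H^1(D_\eps)$, and $\|\nabla\pi\|_{L^2(D_\eps)}^2=\int_{D_\eps}w^\eps\cdot\nabla\pi\,dx$. As $C^1(\overline{D_\eps})$ is dense in $H^1(D_\eps)$, estimate (\ref{projection}) will follow from
\begin{equation}\label{dual}
\Big|\int_{D_\eps}w^\eps\cdot\nabla q\,dx\Big|\le CM\eps^{\frac{1+\alpha}2}\|\nabla q\|_{L^2(D_\eps)}
\qquad\hbox{for all }\ q\in C^1(\overline{D_\eps})\,.
\end{equation}
Set $h=\eps^{1-\alpha}$, and average $q$ along normal segments of length $h$: for $|d(x)|\le h_0$ and $\sigma\in\del\Omega$, let
\[
\bar q(x)=\frac1h\int_\eps^{\eps+h}q\big(X(\sigma(x),s)\big)\,ds\,,\qquad
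G(\sigma)=\int_\eps^{\eps+h}\big|(\nabla q)(X(\sigma,s))\big|\,ds\,.
\]
The function $\bar q$ is $C^1$. The fundamental theorem of calculus and the chain rule give, respectively,
\begin{equation}\label{qbar}
|q-\bar q|\le G\circ\sigma\quad\hbox{on }\ \del D_\eps\,,\qquad
|\nabla\bar q|\le\frac Ch\,G\circ\sigma\quad\hbox{on }\ \{|d|\le h_0\}\,,
\end{equation}
while the Cauchy--Schwarz inequality gives
\begin{equation}\label{G}
\int_{\del\Omega}G\,dS\le C\int_{\{\eps<d<\eps+h\}}|\nabla q|\,dx\le Ch^{\frac12}\|\nabla q\|_{L^2(D_\eps)}\,.
\end{equation}
Since $w$ is an $L^2$ limit of fields in $\cV(\Omega)$, the smooth field $w^\eps$ is divergence free in all of $\bR^n$. It is bounded by $M$ and vanishes where $d\le-\eps$. We apply the divergence theorem to $q\,w^\eps$ in $D_\eps$ and to $\bar q\,w^\eps$ in the layer $\{|d|<\eps\}$, and add the results:
\begin{equation}\label{layer}
\int_{D_\eps}w^\eps\cdot\nabla q\,dx=\int_{\del D_\eps}(q-\bar q)\,w^\eps\cdot\vec n\,dS-\int_{\{|d|<\eps\}}w^\eps\cdot\nabla\bar q\,dx\,.
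\end{equation}
By (\ref{normal}), (\ref{qbar}) and (\ref{G}), the right-hand side is bounded in absolute value by
\[
CM\Big(\eps^\alpha+\frac\eps h\Big)\int_{\del\Omega}G\,dS\le CM\Big(\eps^\alpha+\frac\eps h\Big)h^{\frac12}\|\nabla q\|_{L^2(D_\eps)}\,.
\]
Since $h=\eps^{1-\alpha}$, this is (\ref{dual}).
\end{proof}

\section{Main steps toward the conservation of energy}

Let $u$ be as in Theorem \ref{main}, let $0<t_1<t_2<T$, and put
\[
F_\eps=\nabla\cdot(u\otimes u)^\eps\,.
\]
For fixed $\eps$ this field is bounded in $(x,t)$, because $u\in L^\infty((0,T);L^2(\Omega))$. If $\psi\in\cV(D_\eps)$, then $\psi^\eps\in\cV(\Omega)$. Using $\psi^\eps$ in (\ref{weakform}) and moving the mollifier to the other factor, we find that
\[
u^\eps(t_2)-u^\eps(t_1)+\int_{t_1}^{t_2}F_\eps\,dt
\]
is orthogonal to $\cV(D_\eps)$, and is therefore annihilated by $P_\eps$. Hence $t\mapsto P_\eps u^\eps(t)$ is Lipschitz with values in $H(D_\eps)$, with derivative $-P_\eps F_\eps$. Taking the scalar product with $P_\eps u^\eps$, we obtain
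\begin{equation}\label{balance}
\frac12\|P_\eps u^\eps(t_2)\|^2_{L^2(D_\eps)}-\frac12\|P_\eps u^\eps(t_1)\|^2_{L^2(D_\eps)}=-\int_{t_1}^{t_2}(J_1+J_2)\,dt\,,
\end{equation}
where
\[
J_1=\int_{D_\eps}F_\eps\cdot u^\eps\,dx\,,\qquad J_2=\int_{D_\eps}F_\eps\cdot(P_\eps u^\eps-u^\eps)\,dx\,.
\]
We first identify the limit of the left-hand side.

\begin{proposition}\label{limit}
For every $w\in H(\Omega)$, $\ \lim_{\eps\to0}\|P_\eps w^\eps\|_{L^2(D_\eps)}=\|w\|_{L^2(\Omega)}$.
\end{proposition}

\begin{proof}
If $w\in\cV(\Omega)$, then $w^\eps\in\cV(D_\eps)$ for small $\eps$, so $P_\eps w^\eps=w^\eps$ and the claim is clear. The general case follows by density, since the linear maps $w\mapsto P_\eps w^\eps$ have norm at most one from $L^2(\Omega)$ to $L^2(D_\eps)$.
\end{proof}

The right-hand side is estimated at each fixed time.

\begin{proposition}\label{flux}
For almost every $t$, with $M=\|u(t)\|_{C^{0,\alpha}}$,
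\begin{equation}
|J_1|\le CM^3\big(\eps^{\alpha}+\eps^{3\alpha-1}\big)\,,\qquad |J_2|\le CM^3\eps^{\frac{3\alpha-1}2}\,.
\end{equation}
\end{proposition}

\begin{proof}
For $J_1$ we argue as in \cite{CET}. The tensor $R=(u\otimes u)^\eps-u^\eps\otimes u^\eps$ can be written as
\[
R(x)=\int\phi_\eps(y)\,\big(u(x-y)-u^\eps(x)\big)\otimes\big(u(x-y)-u^\eps(x)\big)\,dy\,,
\]
so $|R|\le CM^2\eps^{2\alpha}$ on $\overline{D_\eps}$. Since $\nabla\cdot u^\eps=0$, we have $F_\eps=(u^\eps\cdot\nabla)u^\eps+\nabla\cdot R$, and an integration by parts gives
\[
J_1=\int_{\del D_\eps}\Big(\frac12|u^\eps|^2\,u^\eps\cdot\vec n+(R\,\vec n)\cdot u^\eps\Big)dS-\int_{D_\eps}R:\nabla u^\eps\,dx\,.
\]
The boundary integral is bounded by $CM^3(\eps^\alpha+\eps^{2\alpha})\le CM^3\eps^\alpha$, by (\ref{normal}). The volume integral is bounded by $CM^3\eps^{2\alpha}\eps^{\alpha-1}$, by (\ref{gradient}).

For $J_2$, we apply (\ref{gradient}) to $f=u\otimes u$ and (\ref{projection}) to $w=u$:
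\[
|J_2|\le\|F_\eps\|_{L^2(D_\eps)}\,\|u^\eps-P_\eps u^\eps\|_{L^2(D_\eps)}\le CM^2\eps^{\alpha-1}\cdot M\eps^{\frac{1+\alpha}2}=CM^3\eps^{\frac{3\alpha-1}2}\,.\qedhere
\]
\end{proof}

Theorem \ref{main} now follows. Since $\frac13<\alpha<1$, Proposition \ref{flux} bounds the absolute value of the right-hand side of (\ref{balance}) by
\[
C\eps^{\frac{3\alpha-1}2}\int_0^T\|u(t)\|^3_{C^{0,\alpha}}\,dt\,,
\]
which tends to zero with $\eps$. By Proposition \ref{weak}, $u(t_1)$ and $u(t_2)$ belong to $H(\Omega)$. So, by Proposition \ref{limit}, the left-hand side tends to $\frac12\|u(t_2)\|^2_{L^2(\Omega)}-\frac12\|u(t_1)\|^2_{L^2(\Omega)}$. This proves (\ref{conservation}).\qed

\section{Remarks}

\begin{remark}
In effect we have tested the equations with the divergence-free field $(P_\eps u^\eps)^\eps$, where \cite{BT18} uses $\theta_h((\theta_hu)^\eps)^\eps$ with a cutoff $\theta_h$. Only the formulation (\ref{weakform}), in which no pressure appears, enters the argument. This answers the question of \cite{RRS} for H\"older continuous velocities in bounded $C^2$ domains of any dimension and topology. Correcting a mollified field by a gradient in order to make it tangent is a familiar device; see, e.g., \cite[Lemma 2.1]{DLS1}. What matters here is that the correction is made on $D_\eps$, where the mollified equation holds, and that it is never differentiated, so that an $L^2$ bound for it is enough.
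\end{remark}

\begin{remark}
The condition $u\cdot\vec n=0$ is used in Lemma \ref{key} in two ways. It makes the flux of $u^\eps$ through $\del D_\eps$ pointwise small. It also forces whatever leaves $D_\eps$ to return through a layer of width $2\eps$. These two facts control the two terms on the right of (\ref{layer}), and the choice $h=\eps^{1-\alpha}$ balances them. The choice $h=\eps$ would give only $\eps^{1/2}$ in (\ref{projection}), and hence conservation only for $\alpha>\frac12$.
\end{remark}

\begin{remark}
The proof concerns the total energy alone. It gives neither the regularity of the pressure, obtained in \cite{BBT,BT22,DLS1,DLS2}, nor the local energy balance, in which the pressure appears. Nor does it replace the criteria of \cite{BTW,DN,NN}, which allow the regularity of $u$ to degenerate at the wall in exchange for hypotheses on $p$.
\end{remark}

\end{document}
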